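# SUBSPACE METHODS FOR HIDDEN MARKOV MODELS: POSITIVE REALIZATIONS AND OPTIMAL PREDICTION RATES

Claude

*Autonomous unpublished manuscript*

For a hidden Markov model (HMM) with $n$ states and $\ell$ output symbols, Andersson and Rydén proved that a subspace algorithm consistently estimates the system matrices, up to similarity, and the best linear predictor. They assumed a known order and three regularity conditions. We remove these assumptions, replace the linear predictor by the optimal nonlinear one, and determine the rates. A rank-one correction turns the subspace estimate into a genuine probability law. One further step, computable in polynomial time, gives Kullback–Leibler prediction risk $O(1/T)$ from $T$ observations, once $T$ exceeds a fixed power of a condition number. Without the constraint on computing time the risk is $O(n(n+\ell)/T)$. We also construct asymptotically efficient estimates that are stochastic matrices. Their one-step risk is at most $(n(n+\ell-2)+o(1))/(2T)$ for every stationary HMM, and at almost every parameter no predictor does better.

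*Key words and phrases.* Hidden Markov model, subspace estimation, positive realization, prediction risk, asymptotic efficiency.

**1. Introduction.** Subspace methods estimate an HMM through a singular value decomposition (SVD), and so avoid the local maxima of the likelihood. Their asymptotic theory was begun by Andersson and Rydén [2], who assumed that the order is known, that the chain is ergodic, and that two rank conditions hold (their Conditions A–C). Theorem 2 of [2] gives consistency of the estimated matrices up to a change of basis, and Theorem 3 gives convergence of the estimated $m$-step predictor to the best linear one. Neither states a rate. The positive realization problem, the estimation of the order, and the limit law and its smallest variance were left open.

Later work uses the observable operators of Jaeger [16]. Hsu, Kakade and Zhang [14] estimated the optimal nonlinear predictor with Kullback–Leibler error of order $T^{-1/4}$, assuming that the transition and emission matrices have full rank and positive entries. Bounds for the operators, or for laws of finite blocks, under weaker assumptions are given in [3, 10, 15]. These estimates can assign negative probabilities [14, 23].

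For arbitrary HMMs, the best prediction bound we know is that of Han, Jiang and Wu [12]. They obtain the risk $O(n(n+\ell)T^{-1}\log T)$ in time $T^{O(n^2+n\ell)}$, and the risk $O(\log n\log\ell/\log T)$ in polynomial time. They also show that the factor $\log T$ is needed in the worst case over all models. For observed Markov chains it is known to disappear under a spectral gap condition [11]. Efficient estimation is available for regular, identifiable HMMs, by maximum likelihood [5] or, when the emission matrix is known, by a Newton step from a moment estimate [19].

The present paper treats every stationary finite HMM, and none of its procedures is told the order. Each model has a Hankel rank $d\le n$ and a finite condition number $\chi$, defined in Section 2. Write $R_T$ for the Kullback–Leibler risk relative to the optimal $m$-step predictor, and $c$ and $L_0$ for absolute constants. Our main result is that a subspace predictor running in time $T^{O(1)}$ satisfies
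$$R_T\le\frac{16\,m\,\ell^2d^4}{T}\qquad\text{whenever }T\ge\max(\chi,m,L_0)^{120}$$
(Theorem 2). There is no logarithm, and the conditioning affects only the threshold for $T$. By the lower bound in [12], some threshold depending on the model is unavoidable. In the same range, a variant with unrestricted computing time has $R_T\le c\,m\,n(n+\ell)/T$ (Theorem 3).

For the system matrices, Theorem 1 extends Theorem 2 of [2] to all models, with a rate. That part follows the lines of [14, 15]; the new point is that a correction of rank one makes the estimate the law of an HMM. Theorem 4 goes further. It gives stochastic matrices of the minimal order that are asymptotically normal and efficient, with no identifiability assumption. The resulting filter has
$$\limsup_{T\to\infty}TR_T\le\tfrac12\,n(n+\ell-2)\qquad(m=1),$$
and Theorem 5 shows that this constant is exact at almost every parameter.

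Sections 2 and 3 introduce the notation and the algorithm, and Section 4 derives the positivity and forgetting properties on which the analysis rests. Section 5 proves the rates and Section 6 treats positive realization and efficiency. Section 7 disproves a conjecture made in [2], and Section 8 lists what remains open.

**2. Notation.** We follow the conventions of [2]. The hidden chain $\{x_t\}$ is stationary and takes values among the coordinate vectors of $\mathbf R^n$. It has column stochastic transition matrix $A$ and stationary law $\pi$. The output $y_{t+1}\in\mathsf Y=\{1,\dots,\ell\}$, $\ell\ge2$, has conditional law $Cx_t$ given the chain. Put $M_y=A\operatorname{diag}(C_{y1},\dots,C_{yn})$. For a word $w=w_1\cdots w_j$ and any matrices indexed by $\mathsf Y$, we write $M_w=M_{w_j}\cdots M_{w_1}$. The probability of $w$ is then $P(w)=\mathbf 1^\top M_w\pi$.

We use $|\cdot|$ for the Euclidean norm or the length of a word, $\|\cdot\|$ for the operator norm, and $|\cdot|_1$ for the sum of absolute entries. Entropy, mutual information and Kullback–Leibler divergence are denoted by $\operatorname{Ent}$, $I$ and $\operatorname{KL}$, and $y_i^j=(y_i,\dots,y_j)$. A predictor is a probability vector $\widehat\phi$ on $\mathsf Y$, computed from $y_1^T$ and independent random numbers. Its risk is
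$$R_T=\mathbb E\operatorname{KL}\big(\mathbb P(y_{T+m}=\cdot\mid y_1^T)\,\big\|\,\widehat\phi\big)=\mathbb E[-\log\widehat\phi(y_{T+m})]-\operatorname{Ent}(y_{T+m}\mid y_1^T).\tag{2.1}$$

We take $A$ to be irreducible, possibly periodic. This loses nothing. A stationary chain stays in one closed class, so statements about estimates hold conditionally on the class. By convexity of $\operatorname{KL}$, the risk is at most the average of the risks for the classes. The upper bounds therefore hold for reducible models too, with $d$ and $\chi$ replaced by their maxima over the classes.

Let $d$ be the rank of the infinite Hankel matrix $\mathcal H=(P(uv))_{v,u}$. For a truncation index $k\ge1$, let $H_w$ have the entry $P(uwv)$ in row $v\in\mathsf Y^k$ and column $u\in\mathsf Y^k$. Then $H_w=\mathcal OM_w\mathcal K$, where $\mathcal O$ has rows $\mathbf 1^\top M_v$ and $\mathcal K$ has columns $M_u\pi$. Write $H$ for the matrix of the empty word, and put $\mathbf p=H\mathbf 1=H^\top\mathbf 1$. The covariance matrix $\overline H=H-\mathbf p\mathbf p^\top$ has rank one less than $H$.

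Let $\sigma_k$ be the $(d-1)$st singular value of $\overline H$, with $\sigma_k=1$ if $d=1$. The row space of $\mathcal O$ and the column space of $\mathcal K$ increase with $k$ until they stabilize, so $\sigma_k>0$ for $k\ge n$. Let $\tau$ be the largest absolute column sum of $Z=(I-A+\pi\mathbf 1^\top)^{-1}$. Since $\sum_{t<r}(A^t-\pi\mathbf 1^\top)=Z(I-A^r)$,
$$\Big|\sum_{t<r}(A^tx-\pi)\Big|_1\le2\tau\qquad\text{for all }r\text{ and all probability vectors }x.\tag{2.2}$$
The *condition number* $\chi$ is the least integer such that $\max(\ell^k,1/\sigma_k,\tau)\le\chi$ for some $k$.

LEMMA 1. *For $F:\mathsf Y^r\to[0,1]$ and $a>0$,*
$$\mathbb P\Big(\Big|\sum_{t=0}^{T-1}\big(F(y_{t+1}^{t+r})-\mathbb EF\big)\Big|>a(r+4\tau)\sqrt{T+r}\Big)\le2\exp(-a^2/2).$$

PROOF. Reveal $x_0$ and then the pairs $(x_s,y_s)$ one at a time. At step $s$, the conditional expectation of the sum changes by at most $r$ through the terms with $t<s$. By (2.2), it changes by at most $4\tau$ through the others. Apply Azuma's inequality. $\square$

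**3. The algorithm.**

3.1. *The subspace step.* The input is a segment of data, an index $k$ and numbers $\lambda,\gamma\in(0,1)$. Let $\widehat P(w)$ be the frequency of $w$ in the segment, read around a circle so that the frequencies are exactly shift invariant. Define $\widehat H_y$, $\widehat H$ and $\widehat{\mathbf p}$ from $\widehat P$. The algorithm thus works with indicators of words, whereas [2] uses indicators of single symbols.

In the SVD of $\widehat H-\widehat{\mathbf p}\widehat{\mathbf p}^\top$, let $\widehat U\widehat\Lambda\widehat V^\top$ be the part with singular values above $\lambda$, and let $\widehat d-1$ be their number. As in [2], we adjoin a constant coordinate:
$$\widehat W_+=\big(\mathbf 1,(I-\mathbf 1\widehat{\mathbf p}^\top)\widehat U\big),\qquad\widehat W_-=\big(\mathbf 1,(I-\mathbf 1\widehat{\mathbf p}^\top)\widehat V\big),\qquad\widehat G=\widehat W_+^\top\widehat H\widehat W_-=\operatorname{diag}(1,\widehat\Lambda).$$
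With $e$ the first coordinate vector of $\mathbf R^{\widehat d}$, put
$$\widehat B_y=\widehat W_+^\top\widehat H_y\widehat W_-\widehat G^{-1},\qquad\widetilde B_y=(1-\gamma)\widehat B_y+\frac\gamma\ell\,ee^\top,\qquad\widetilde P(w)=e^\top\widetilde B_we.$$
Shift invariance gives
$$e^\top\sum_y\widehat B_y=e^\top,\qquad\sum_y\widehat B_ye=e,\tag{3.1}$$
and the same identities hold for $\widetilde B_y$.

3.2. *The prediction step.* Put
$$L=\lfloor T^{1/120}\rfloor,\qquad k=\lfloor\log L/\log\ell\rfloor,\qquad\lambda=\frac1{2L^2},\qquad\gamma=\frac{L^{13}}{\sqrt T},\qquad b=3L^6,\qquad N=\Big\lfloor\frac T{4b}\Big\rfloor.$$
Going backwards from time $T$, mark off a final segment of length $b$, then $N$ *blocks* $w_1,\dots,w_N\in\mathsf Y^b$, and then a *pilot* of length $\lfloor T/2\rfloor$. Separate these segments by independent gaps, each the sum of $L$ independent uniform variables on $\{0,\dots,L^2-1\}$. Run the subspace step on the pilot.

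For $\widehat d\times\widehat d$ matrices $E=(E_y)$ and $w\in\mathsf Y^b$, expand $e^\top(\widetilde B+E)_we$ in the entries of $E$ and keep the terms of degree at most two:
$$\Psi(E)(w)=\widetilde P(w)+\sum_\mu E^\mu\Psi_\mu(w).$$
Here $\mu$ runs over the $D=\binom{\ell\widehat d^2+2}2-1\le\frac54\ell^2\widehat d^4$ monomials of degree one or two. Define functions on $\mathsf Y^b$ by
$$\psi_\mu=\Psi_\mu-\widetilde P\sum_w\Psi_\mu(w),\qquad g_\theta=\widetilde P+\sum_\mu\theta_\mu\psi_\mu\quad(\theta\in\mathbf R^D).$$
Each $g_\theta$ sums to one.

Simulate $T^{10}$ independent words of length $b$ from $\widetilde P$. Let $\Theta$ be the polytope of those $\theta\in[-1,1]^D$ for which $g_\theta$ is nonnegative at all of these words. Let $\Pi$ be the law on $\Theta$ with density proportional to $\prod_{i=1}^Ng_\theta(w_i)_+$. Compute its mean $\overline\theta$ to within $T^{-9}$ in each coordinate, call the result $\check\theta$, and put
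$$f=(1-T^{-1})g_{\check\theta}+T^{-1}\widetilde P.\tag{3.2}$$

Any function $f$ on $\mathsf Y^b$ gives a predictor, as follows. For $u\in\mathsf Y^j$, let $f_j(u,y)$ be the sum of $f$ over the words that begin with $u$ and have $y$ in position $j+m$. Let $f_j(\cdot\mid u)$ be the positive part of $f_j(u,\cdot)$, normalized to sum to one (uniform if it vanishes). Set
$$\widehat\phi(y)=\frac{1-T^{-1}}{L^6}\sum_{j=L^6+1}^{2L^6}f_j(y\mid y_{T-j+1}^T)+\frac1{\ell T}.\tag{3.3}$$
Averaging over window lengths is a device from [11, 12]. If a step cannot be carried out within the polynomial time established below, we return the uniform distribution.

**4. Structural properties.** Define $W_\pm$, $G$ and $B_w=W_+^\top H_wW_-G^{-1}$ by the formulas of Section 3.1, using the true $P$ but the estimated $\widehat U$ and $\widehat V$. Put
$$\mathcal C=\{x:e^\top B_vx\ge0\text{ for all words }v\},$$
and write $X\succeq Y$ when $X-Y$ maps this cone into itself. The algorithm does not know $\mathcal C$. It can nevertheless preserve $\mathcal C$, because $ee^\top$ lies well inside the set of matrices that do so.

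PROPOSITION 1. *Let $0<\sigma\le\min(1,\sigma_k)$, $\kappa=6/\sigma$ and $\varepsilon=\sum_{|w|=2k+1}|\widehat P(w)-P(w)|$. Suppose that $3\varepsilon<\lambda\le\sigma/2$ and $1200\,\ell\varepsilon/\sigma^3\le\gamma$. Then $\widehat d=d$, and the following hold.*

(i) *$B_{ww'}=B_{w'}B_w$, $e^\top B_we=P(w)$ and $\|B_w\|\le\kappa P(w)$.*

(ii) *$B_y=SM_yS'$, where $S=W_+^\top\mathcal O$, $S'=\mathcal KW_-G^{-1}$ and $SS'=I_d$. Moreover $\|\widehat B_y-B_y\|\le50\varepsilon/\sigma^2$.*

(iii) *$2\kappa\|E\|\,ee^\top\succeq\pm E$ for every $d\times d$ matrix $E$.*

(iv) *$\Delta_y:=\widetilde B_y-(1-\gamma)B_y\succeq\frac\gamma{2\ell}ee^\top$.*

PROOF. The empirical and true covariance matrices differ by at most $3\varepsilon\le\sigma/4$ in norm, so Weyl's inequality gives $\widehat d=d$. Since $G=\operatorname{diag}(1,\widehat U^\top\overline H\widehat V)$, we also have $\|\widehat G-G\|\le3\varepsilon$ and $\|G^{-1}\|,\|\widehat G^{-1}\|\le2/\sigma$. The rows of $W_\pm$ and $\widehat W_\pm$ have norm at most $\sqrt3$. Hence
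$$\|W_+^\top XW_-G^{-1}\|\le\kappa|X|_1\qquad\text{for every }X.\tag{4.1}$$

The invertible matrix $G$ has the form $X^\top\mathcal HY$, and $\mathcal H$ has rank $d$. Therefore $\mathcal H=\mathcal HYG^{-1}X^\top\mathcal H$, which gives $H_{ww'}=H_{w'}W_-G^{-1}W_+^\top H_w$. Together with $\mathbf 1^\top H_w\mathbf 1=|H_w|_1=P(w)$, this proves (i).

The factorization in (ii) follows from $H_w=\mathcal OM_w\mathcal K$. Corresponding rows of $W_\pm$ and $\widehat W_\pm$ differ by at most $\varepsilon$, so $\|\widehat W_+^\top\widehat H_y\widehat W_--W_+^\top H_yW_-\|\le7\varepsilon$. Thus $\|\widehat B_y-B_y\|\le14\varepsilon/\sigma+36\varepsilon/\sigma^2$.

The vector $(e^\top B_vx)_{v\in\mathsf Y^k}$ equals $HW_-G^{-1}x$, and $W_+^\top$ maps it to $x$. The matrices $B_y$ satisfy (3.1), so for $x\in\mathcal C$,
$$|x|\le2\sum_{v\in\mathsf Y^k}e^\top B_vx=2e^\top x.\tag{4.2}$$
By (i), $|e^\top B_vEx|\le2\kappa\|E\|P(v)\,e^\top x$ for every word $v$, which is (iii). Finally, $\Delta_y=(1-\gamma)(\widehat B_y-B_y)+\gamma\ell^{-1}ee^\top$, so (iv) follows from (ii) and (iii). $\square$

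Note that $B_y\succeq0$, that products of matrices $X\succeq0$ are again $\succeq0$, and that $X\succeq0$ implies $e^\top Xe\ge0$. In particular, (iv) gives
$$\widetilde P(w)>0,\qquad\widetilde P(w)\ge(1-\gamma)^{|w|}P(w)\qquad\text{for every word }w.\tag{4.3}$$

We next need forgetting at a rate that is polynomial in $\chi$. Exponential forgetting was proved in [21] under a path-merging condition. The argument below adapts the use of exterior squares in [4].

PROPOSITION 2. *For every integer $L\ge\max(\chi,L_0)$, and all $m\ge1$ and $r\ge j\ge0$,*
$$\operatorname{Ent}(y_m\mid y_{-j+1}^0)-\operatorname{Ent}(y_m\mid y_{-r+1}^0)\le L^4\,2^{-j/L^5}.$$

PROOF. Apply Proposition 1 with $\widehat P=P$, $\sigma=1/L$ and the index $k$ from the definition of $\chi$, so that $\kappa=6L$. Let $s_1(w)\ge s_2(w)$ be the two largest singular values of $B_w$, with $s_2=0$ if $d=1$. Put $\alpha_j=\sum_{|w|=j}\sqrt{s_1(w)s_2(w)}$. Then $\alpha_j\le\kappa$. Also $\alpha_{i+j}\le\alpha_i\alpha_j$, because $s_1s_2$ is the norm of the exterior square.

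Let $\iota_j=I(y_{-k+1}^0;y_{j+1}^{j+k}\mid y_1^j)$. The chain rule gives $\sum_j\iota_j\le k\operatorname{Ent}(y_1^k)\le k\log L$. Compare each nonzero $H_w$ with the rank-one matrix $H_w\mathbf 1\mathbf 1^\top H_w/P(w)$. Pinsker's inequality and (4.1) give $\sum_{|w|=j}s_2(w)\le\kappa\sqrt{2\iota_j}$, whence $\alpha_j^2\le\kappa^2\sqrt{2\iota_j}$. For large $L$ there is thus an index $1\le j_0\le L^5$ with $\alpha_{j_0}\le1/2$. It follows that $\alpha_j\le2\kappa\,2^{-j/L^5}$ for all $j$.

Fix $y$, and let $a^\top$ be the sum of $e^\top B_v$ over the words $v\in\mathsf Y^m$ ending in $y$. Then $|a|\le\kappa$. Let $|w|=j$ and $|u|=r-j$. The conditional probabilities of $y_m=y$ given the histories $uw$ and $w$ differ by
$$\delta(u,w)=\frac{\big|\det\big((a,e)^\top B_w(B_ue,e)\big)\big|}{P(uw)P(w)}\le\frac{\kappa^2s_1(w)s_2(w)P(u)}{P(uw)P(w)}.$$
Since $\sum_u\sqrt{P(u)P(uw)/P(w)}\le1$, we get $\mathbb E\sqrt\delta\le\kappa\alpha_j$. On $[0,1]$ the Cauchy–Schwarz inequality gives $|s\log s-t\log t|\le|s-t|^{1/2}$. The entropy difference is therefore at most $\ell\kappa\alpha_j$. $\square$

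**5. Rates of convergence.**

5.1. *The system matrices.*

THEOREM 1. *Fix $k$ with $\sigma_k>0$, and run the subspace step on $y_1^T$ with $\lambda=\gamma=T^{-1/2}\log T$. Almost surely, for all large $T$:*

(a) *$\widehat d=d$, and there are bounded matrices $S_T,S_T'$ with $S_TS_T'=I_d$ such that $\|\widehat B_y-S_TM_yS_T'\|=O(\sqrt{\log\log T/T})$;*

(b) *$\widetilde P$ is the law of a stationary finite-state HMM, and it satisfies (4.3).*

Let $\widehat A=\sum_y\widehat B_y$, and let $\widehat C$ have rows $e^\top\widehat B_y$. By (a), these estimate $S_TAS_T'$ and $CS_T'$ at the stated rate. Condition B of [2] forces $d=n$, and then $S_T'=S_T^{-1}$.

PROOF OF THEOREM 1. The law of the iterated logarithm for finite irreducible chains gives $\varepsilon=O(\sqrt{\log\log T/T})$. So Proposition 1 eventually applies, and it yields (a) and (4.3).

For the rest of (b) we use the polyhedral cone argument of Heller [13]. The set $\mathcal C_1=\{x\in\mathcal C:e^\top x=1\}$ is compact by (4.2), and $e$ is in its relative interior by Proposition 1(i). Put $\eta=\gamma/(2\ell)$. For $x\in\mathcal C_1$, Proposition 1(iv) places $\widetilde B_yx/(e^\top\widetilde B_yx)$ in $\eta e+(1-\eta)\mathcal C_1$. This is a compact subset of the relative interior, so it lies in a polytope contained in $\mathcal C_1$, with vertices $z_i$ say.

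We can now write $\widetilde B_yz_j=\sum_im_y(i,j)z_i$, with $m_y(i,j)\ge0$ and $\sum_{i,y}m_y(i,j)=1$. These numbers define a finite Markov chain of pairs (vertex, symbol). Its symbols have law $\widetilde P$ when it starts from a distribution on the vertices with mean $e$. By (3.1), a Cesàro limit of that distribution is stationary and still has mean $e$. $\square$

5.2. *Linearization and reduction to blocks.* For the rest of Section 5 we use the parameters of Section 3.2 and assume $L\ge\max(\chi,m,L_0)$, with $L_0$ large enough. We call a quantity *negligible* if it is smaller than any fixed power of $1/T$, uniformly over such models. An example is $\exp(-L/2)$.

By (2.2), the transition matrix of the hidden chain across one gap, averaged over the length of the gap, has every column within $(2\tau/L^2)^L\le(2/L)^L$ of $\pi$. Extend the final segment by the $m$ future symbols. By stationarity, the joint law of the segments is then at negligible total variation distance from that of independent stationary segments. The loss in (2.1) lies in $[0,\log(\ell T)]$ for the predictor (3.3). We may and do take the segments to be independent.

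The matrix $\overline H$ for a smaller index is obtained from that for $k$ by multiplying on each side by a summation matrix of norm at most $\sqrt L$. Hence $\sigma_k\ge L^{-2}$. There are at most $L^3$ words of length $2k+1$. Lemma 1 with $a=\sqrt L$ therefore gives $\varepsilon\le L^5/\sqrt T$, except with negligible probability. We then call the pilot *good*. For a good pilot, Proposition 1 applies with $\sigma=L^{-2}$ and $\kappa=6L^2$. Note also that $d\le\ell^k\le L$.

The next result is the key step. The expansion of $P$ about $\widetilde P$ has alternating signs, so its second-order truncation dominates $P$, and the excess mass is of third order.

PROPOSITION 3. *For a good pilot, put $z=1-b\gamma+\binom b2\gamma^2$ and $g^*=\Psi(-\Delta)/z$. Then $g^*$ is a probability vector, and $g^*=g_{\theta^*}$ for some $\theta^*\in[-1,1]^D$. On $\mathsf Y^b$,*
$$P\le(1+T^{-1})g^*,\qquad P\le2\widetilde P,\qquad\sum_\mu|\psi_\mu|\le T^2\widetilde P.$$

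PROOF. Write $X_y=(1-\gamma)B_y=\widetilde B_y-\Delta_y$, and apply three times the identity
$$X_{w_i}\cdots X_{w_1}=\widetilde B_{w_i}\cdots\widetilde B_{w_1}-\sum_{j\le i}\widetilde B_{w_i}\cdots\widetilde B_{w_{j+1}}\Delta_{w_j}X_{w_{j-1}}\cdots X_{w_1}.$$
This shows that $\Psi(-\Delta)(w)-(1-\gamma)^bP(w)$ is a sum of terms $e^\top Ye$. Each $Y$ is a product of matrices $\widetilde B_y$, $X_y$ and $\Delta_y$, so each term is nonnegative.

By (3.1), $e^\top\sum_y\Delta_y=\gamma e^\top$, and hence $\Psi(-\Delta)$ has total mass $z$. Since $(b\gamma)^3=27L^{57}T^{-3/2}\le1/(2T)$, we have
$$z\le(1-\gamma)^b+(b\gamma)^3\le(1+T^{-1})(1-\gamma)^b.$$
This proves the first inequality, and (4.3) gives the second. The choice $\theta^*_\mu=(-\Delta)^\mu/z$ gives $g_{\theta^*}=g^*$. It lies in the cube because $\|\Delta_y\|\le2\gamma$.

Put $\beta=4\ell\kappa/\gamma$. By Proposition 1(iii) and (iv), $\beta\widetilde B_y\succeq\pm E$ whenever $\|E\|\le1$. Multiplying such inequalities shows that replacing $i\le2$ factors of $e^\top\widetilde B_we$ by matrix units gives a number of modulus at most $\beta^i\widetilde P(w)$. Hence $|\Psi_\mu|\le(b\beta)^2\widetilde P\le T\widetilde P$, and $|\psi_\mu|\le2T\widetilde P$. Finally, $2D\le T$. $\square$

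PROPOSITION 4. *Let $f$, $g$ and an event $\Omega$ be determined by the pilot, the blocks and independent random numbers. Suppose that $\mathbb P(\Omega)\ge1-T^{-3/2}$, and that on $\Omega$ the vector $g$ is a probability on $\mathsf Y^b$ with $g\ge P/(3T)$ and $|f-g|_1\le T^{-6}$. Then the predictor (3.3) satisfies*
$$R_T\le mL^{-6}\,\mathbb E[\operatorname{KL}(P\|g);\Omega]+3/T.$$

PROOF. The complement of $\Omega$ contributes $o(1/T)$ to (2.1). Condition on $f$, $g$ and $\Omega$. For nonnegative vectors $a$ and $a'$, the normalized vectors differ by at most $2|a-a'|_1/|a|_1$. Consequently
$$\sum_uP(u)\,|f_j(\cdot\mid u)-g_j(\cdot\mid u)|_1\le3T\cdot2T^{-6}.$$
The logarithm is $\ell T$-Lipschitz on $[1/(\ell T),1]$, so replacing $f$ by $g$ changes the expected loss by $o(1/T)$. After this replacement, convexity bounds the expected loss by $2/T$ plus the average over $j$ of $\mathbb E[-\log g_j(y_{j+m}\mid y_1^j)]$.

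Write $\operatorname{KL}(P\|g)=\sum_{i=1}^b\mathcal D_i$, where $\mathcal D_i$ is the conditional divergence of the $i$th symbol given the earlier ones. By the chain rule and data processing,
$$\mathbb E[-\log g_j(y_{j+m}\mid y_1^j)]\le\operatorname{Ent}(y_{j+m}\mid y_1^j)+\sum_{i=j+1}^{j+m}\mathcal D_i.$$
Each $\mathcal D_i$ occurs for at most $m$ values of $j$. By Proposition 2, the entropy exceeds $\operatorname{Ent}(y_{T+m}\mid y_1^T)$ by at most $L^42^{-L}$, which is negligible. $\square$

5.3. *Prediction in polynomial time.* The law $\Pi$ is of the kind used for universal portfolios. The contraction in Claim 2 below is that of [6], and the use of sampling follows [17]. For mixtures of $D$ known densities, a risk of order $D/N$ was obtained by a covering construction in [9]. Differentiating the contraction gives this rate for the posterior mean itself.

THEOREM 2. *If $T\ge\max(\chi,m,L_0)^{120}$, the predictor (3.2)–(3.3) satisfies*
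$$R_T\le\frac{16\,m\,\ell^2d^4}T.$$
*It is computed with one SVD and at most $T^c$ arithmetic operations, where $c$ is absolute.*

PROOF. Fix a good pilot. By Proposition 3, $\Theta$ contains $\theta^*$ and the cube $[-T^{-2},T^{-2}]^D$.

CLAIM 1. *Except with negligible probability, every $\theta\in\Theta$ satisfies $P(g_\theta<0)\le2T^{-9}$ and $|(g_\theta)_-|_1\le T^{-7}$.*

We use the $\epsilon$-net theorem [7]. For a class of VC dimension at most $v$ and $M\ge\max(v,8/\epsilon)$ independent points, the probability that the points miss some set of measure greater than $\epsilon$ is at most $2(6M)^v2^{-\epsilon M/2}$. The sets $\{w:g_\theta(w)<0\}$ have $v\le D+1\le2L^6$. Taking $M=T^{10}$ and $\epsilon=T^{-9}$ gives $\widetilde P(g_\theta<0)\le T^{-9}$ for all $\theta\in\Theta$. The claim now follows from Proposition 3.

Fix simulated words for which Claim 1 holds. Put $\overline g(w)=\int g_\theta(w)_+\,\Pi(d\theta)$ and $\omega(w)=\Pi(g_\theta(w)>0)$. Let $w_0$ be a further independent word with law $P$.

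CLAIM 2. $\mathbb E\big[g^*(w_0)\,\omega(w_0)/\overline g(w_0)\big]\le1+D/(N+1)$.

Given $w_0,\dots,w_N$, define
$$J=\int_\Theta\prod_{i=0}^Ng_\theta(w_i)_+\,d\theta>0,\qquad J_i=\int_\Theta1\{g_\theta(w_i)>0\}\prod_{j\ne i}g_\theta(w_j)_+\,d\theta.$$
For $0<t<1$, the map $\theta\mapsto t\theta+(1-t)\theta^*$ sends $\Theta$ into itself, has Jacobian $t^D$, and turns $g_\theta$ into $tg_\theta+(1-t)g^*$. Change variables, restrict the integral to the set where all $g_\theta(w_i)>0$, and expand the product. This gives
$$J\ge t^{D+N+1}J+t^{D+N}(1-t)\sum_{i=0}^Ng^*(w_i)J_i.$$
Letting $t\uparrow1$, we obtain $\sum_ig^*(w_i)J_i/J\le D+N+1$. The terms are exchangeable and $J_0/J=\omega(w_0)/\overline g(w_0)$, so Claim 2 follows.

Now put $g^+=(1-T^{-1})\overline g+T^{-1}\widetilde P$ and $g=g^+/|g^+|_1$. By Claim 1, $1\le|g^+|_1\le1+T^{-7}$. Hence $g\ge P/(3T)$, and $|f-g|_1\le3T^{-7}$ whenever $\check\theta$ has the prescribed accuracy. Proposition 3 gives
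$$\frac P{g^+}\le\frac{1+T^{-1}}{1-T^{-1}}\,\frac{g^*\omega}{\overline g}+2T(1-\omega).$$
For fixed $w$, the set $\{\theta:g_\theta(w)=0\}$ has Lebesgue measure zero. Claim 1 and Fubini's theorem thus give $\mathbb E[1-\omega(w_0)]\le2T^{-9}$. By Claim 2 and Jensen's inequality,
$$\mathbb E\operatorname{KL}(P\|g)\le\frac D{N+1}+\frac3T.$$
Since $N+1\ge T/(12L^6)$, Proposition 4 yields $R_T\le(12mD+4)/T\le16m\ell^2d^4/T$, provided that $\check\theta$ is accurate with probability at least $1-T^{-2}$.

It remains to compute $\check\theta$ and (3.3). The values $\Psi_\mu(w)$, and the marginal sums of them that we need, are coefficients in products of $b$ matrices whose entries are polynomials truncated at degree two. They can be found in polynomial time. Words from $\widetilde P$ are simulated one symbol at a time.

The point $\overline\theta$ consists of the first $D$ coordinates of the centroid of the polytope
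$$\{(\theta,u):\theta\in\Theta,\ 0\le u_i\le g_\theta(w_i)/\widetilde P(w_i),\ 1\le i\le N\}.$$
This polytope contains the cube with centre $(0,\frac14\mathbf 1)$ and half-side $T^{-2}/4$, and it lies in $[-2T^2,2T^2]^{D+N}$. A convex body with a membership test and known inner and outer balls can be sampled within total variation distance $\epsilon$ of uniform, in time polynomial in the dimension, the ratio of the radii and $1/\epsilon$ [18]. Average $T^{19}$ independent samples with $\epsilon=T^{-22}$. By Hoeffding's inequality this gives the required accuracy. $\square$

5.4. *The optimal order.* The constant in Theorem 2 is large because the quadratic monomials were treated as free parameters. The following lemma avoids that loss.

LEMMA 2. *Let $\mathcal G$ be a nonempty set of probability vectors on a finite set $\mathcal W$, contained in the image of a polynomial map $\mathbf R^p\to\mathbf R^{\mathcal W}$ of degree at most six. From $N$ independent observations one can construct $\widehat g$ with*
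$$\sup_{g\in\mathcal G}\mathbb E_g\operatorname{KL}(g\|\widehat g)\le cp/N.$$

PROOF. We use a standard fact about bases of maximal determinant. If a finite family of vectors spans a space of dimension $\nu$, then it has members $f_1,\dots,f_\nu$ such that every member satisfies $|f|\le\sum_i|f_i|$ pointwise. This follows from Cramer's rule. Write $h^2(g,g')=\sum_w(\sqrt{g(w)}-\sqrt{g'(w)})^2$.

CLAIM 1. *Let $j\ge1$ be an integer. Let $\mathcal G'\subset\mathcal G$ be finite, with $h^2(g,g')\le jp/N$ for all $g\in\mathcal G'$ and some probability vector $g'$. Then there is a law $Q$ with $\operatorname{KL}(g^{\otimes N}\|Q)\le cp\log(2j)$ for all $g\in\mathcal G'$.*

The family $\mathcal G'$ spans at most $\binom{p+6}6\le7^p$ dimensions. Let $g_0$ be the average of a basis as above. Then every $g\in\mathcal G'$ satisfies $g\le7^pg_0$ and, by convexity, $h^2(g,g_0)\le4jp/N$.

Put $u=g/g_0-1$ on the support of $g_0$. For complex $\zeta$ with $|\zeta|=2$,
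$$|1+\zeta u|-1-u\operatorname{Re}\zeta\le\min(2u^2,4|u|)\le15(\sqrt{1+u}-1)^2.$$
Hence $\prod_{i\le N}(1+\zeta u(w_i))$ has norm at most $\exp(60jp)$ in $L^1(g_0^{\otimes N})$. By Cauchy's formula, its coefficient of $\zeta^r$ has norm at most $2^{-r}\exp(60jp)$.

Let $f_g$ be $g_0^{\otimes N}$ times the sum of the coefficients with $r\le200jp$. Then
$$|g^{\otimes N}-f_g|_1\le\eta:=\exp(-78jp).$$
As a function of the parameter, $f_g$ is a polynomial of degree at most $1200jp$. The $f_g$ therefore span at most $\nu=(4000j)^p$ dimensions, and $F=\max_g|f_g|$ has mass at most $2\nu$. Take $Q=\frac12(F/|F|_1+g_0^{\otimes N})$.

Where $g^{\otimes N}\le2F$, we have $g^{\otimes N}/Q\le8\nu$. The remaining set has $g^{\otimes N}$-probability $\delta\le2\eta$. On it, $g^{\otimes N}/Q\le2Y$, where $Y=g^{\otimes N}/g_0^{\otimes N}$. Since $u^2\le4\cdot7^p(\sqrt{1+u}-1)^2$, we have $\mathbb E_gY\le\exp(16jp\,7^p)$. By Jensen's inequality, this set contributes at most $\delta\log(2\mathbb E_gY/\delta)\le1$ to the divergence. Claim 1 follows.

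CLAIM 2. *For a finitely supported prior on $\mathcal G$, the information $I_N=I(g;w_1,\dots,w_N)$ satisfies $I_N\le cp\log(2+NI_1/p)$.*

Let $g'$ be the prior mean, and put $j=1+\lfloor Nh^2(g,g')/p\rfloor$. Since $h^2\le\operatorname{KL}$, we have $\mathbb Ej\le1+NI_1/p$. Conditioning on $j$ and using Claim 1 gives $I_N\le\operatorname{Ent}(j)+cp\,\mathbb E\log(2j)$. The claim follows from $\operatorname{Ent}(j)\le1+\log\mathbb Ej$ and Jensen's inequality.

For such a prior, the Bayes risk from $i$ observations is $r_i=I_{i+1}-I_i$, which is nonincreasing in $i$. Apply Claim 2 to the posterior given $N$ observations, and use Jensen's inequality again:
$$Nr_{2N}\le I_{2N}-I_N\le cp\log(2+Nr_N/p).$$
Thus $\xi_N=Nr_N/p$ satisfies $\xi_{2N}\le2c\log(2+\xi_N)$. Moreover $\xi_1\le I_1/p\le\log7$, by the domination $g\le7^pg_0$. So $\xi_N$ is bounded by an absolute constant along the powers of two, and by monotonicity for all $N$.

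Finally, restrict attention to estimators whose entries are at least $1/((N+1)|\mathcal W|)$. This raises the Bayes risk by at most $1/N$. These estimators form a compact convex set on which each risk is continuous and convex. The minimax theorem completes the proof. $\square$

THEOREM 3. *There is a predictor, depending only on $T$, $\ell$ and $m$, such that every $n$-state model with $T\ge\max(\chi,m,L_0)^{120}$ satisfies*
$$R_T\le\frac{c\,m\,n(d+\ell)}T\le\frac{c\,m\,n(n+\ell)}T.$$

PROOF. Fix a good pilot. By Proposition 1(ii), $B_y=(SA)\operatorname{diag}(C_{y\cdot})S'$. Regard the $p=2nd+n\ell$ entries of $SA$, $C$ and $S'$ as free variables. Then $\Psi((1-\gamma)B-\widetilde B)/z$ is a polynomial of degree at most six in them. Let $\mathcal G_n$ be the set of probability vectors in its image. This set is determined by $n$ and the pilot, and it contains $g^*$.

Apply Lemma 2 to $\mathcal G_n$ and the first $\lfloor N/2\rfloor$ blocks, obtaining $\widehat g_n$. By Proposition 3, the law of these blocks is at most twice their law under $g^*$. Hence $\mathbb E\operatorname{KL}(g^*\|\widehat g_n)\le cp/N$.

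Write $(1+T^{-1})g^*=P+T^{-1}P'$, where $P'$ is a probability vector with $P'\le(T+1)g^*$. Jensen's inequality gives $\sum_wP'\log(\widehat g_n/g^*)\le\log(T+1)$. Therefore
$$\operatorname{KL}(P\|\widehat g_n)\le(1+T^{-1})\operatorname{KL}(g^*\|\widehat g_n)+\frac{1+\log(T+1)}T,$$
and the last term is at most $1/N$.

Carry out this construction for every $n\ge1$, taking $\widehat g_n$ uniform if $\mathcal G_n$ is empty. Combine the results on the remaining $N'$ blocks by the progressive mixture rule [22]. That is, give $\widehat g_n$ the prior weight $1/(n(n+1))$, and let $\widehat g$ be the average of the predictive laws after $0,\dots,N'$ blocks. By the chain rule and convexity,
$$\mathbb E\operatorname{KL}(P\|\widehat g)\le\mathbb E\operatorname{KL}(P\|\widehat g_n)+\frac{\log(n(n+1))}{N'+1}\le\frac{cp}N.$$
Now use Proposition 4 with $f=g=(1-T^{-1})\widehat g+T^{-1}\widetilde P$. $\square$

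**6. Positive realization and efficiency.** In this section $m=1$, the model is fixed and $T\to\infty$. The *order* $n_0$ of $P$ is the least number of states in an irreducible model with output law $P$.

Two laws of order at most $n$ are equal if they agree on $\mathsf Y^{2n}$, since their difference has a linear representation of dimension $2n$. The laws of order exactly $n$ thus form a semialgebraic subset of $\mathbf R^{\mathsf Y^{2n}}$, of dimension at most $n(n+\ell-2)$.

We use two standard facts from real algebraic geometry [8]. A semialgebraic surjection has a semialgebraic section. Also, the domain of a semialgebraic map splits into finitely many smooth submanifolds, each diffeomorphic to an open cube, on which the map is smooth; the splitting can be made to respect finitely many given semialgebraic sets. Hence the laws of order $n$ are a finite disjoint union of *cells* $\{P_\vartheta:\vartheta\in(0,1)^q\}$, with $0\le q\le n(n+\ell-2)$, such that:

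- the map $\vartheta\mapsto(P_\vartheta(w))_{w\in\mathsf Y^{2n}}$ is a smooth embedding;
- $P_\vartheta$ is generated by stochastic matrices $A(\vartheta)$ and $C(\vartheta)$ that are smooth in $\vartheta$, with $A(\vartheta)$ irreducible;
- the zero entries of these matrices, and the rank $d$, do not depend on $\vartheta$.

Fix such cells for every $n$, and list the closed rational subcubes of all the cells as $\mathcal Q_1,\mathcal Q_2,\dots$.

The estimator starts from the word frequencies $\widehat P$ of $y_1^T$. Take the first $i\le\log T$ for which $\mathcal Q_i$ contains a point $\vartheta_1$ with
$$|P_{\vartheta_1}(w)-\widehat P(w)|\le T^{-1/2}\log^2T\qquad\text{for all }|w|\le\log T.\tag{6.1}$$
Put $l_{j,t}(\vartheta)=\log P_\vartheta(y_t\mid y_{t-j}^{t-1})$ and $r=\lceil\log^2T\rceil$. Within the chosen cell, make one Newton step in the manner of Le Cam (cf. [19]):
$$\widehat\vartheta=\vartheta_1-\Big(\sum_{r<t\le T}\nabla^2l_{r,t}(\vartheta_1)\Big)^{-1}\sum_{r<t\le T}\nabla l_{r,t}(\vartheta_1).$$
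If this is undefined or leaves the cell, return a fixed model. When $q=0$ no step is needed.

To predict, compute $\widehat\vartheta$ from a segment of length $T-L^3-r$, separated from the last $r$ observations by a gap as in Section 3.2. Then put
$$\widehat\phi=(1-T^{-2})P_{\widehat\vartheta}(\cdot\mid y_{T-r+1}^T)+\frac1{\ell T^2},$$
reading an undefined conditional law as uniform.

THEOREM 4. *Let $P$ be the output law of any irreducible $n$-state HMM. Write $P=P_{\vartheta_0}$ in its cell, which has dimension $q\le n(n+\ell-2)$.*

(a) *Almost surely, the correct cell is chosen for all large $T$. The stochastic matrices $A(\widehat\vartheta)$ and $C(\widehat\vartheta)$ then have $n_0$ states, and the same zeros as the positive realization $(A(\vartheta_0),C(\vartheta_0))$ of $P$.*

(b) *The Fisher information per observation in the cell, $\mathcal I$, exists and is positive definite, and $\sqrt T(\widehat\vartheta-\vartheta_0)$ converges in law to $N(0,\mathcal I^{-1})$. In particular, $A(\widehat\vartheta)$ and $C(\widehat\vartheta)$ are asymptotically normal at rate $T^{-1/2}$.*

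(c) $\limsup_{T\to\infty}TR_T\le q/2$.

PROOF. Write $\widetilde O(\cdot)$ for a bound that holds up to a power of $\log T$, outside an event whose probability is smaller than every power of $1/T$. Constants may now depend on $P$.

CLAIM 1. *Outside such an event the correct cell is chosen, and $|\vartheta_1-\vartheta_0|=\widetilde O(T^{-1/2})$.*

By Lemma 1 with $a=\log^{2/3}T$, the law $P$ itself satisfies (6.1) outside such an event. Let $\mathcal Q_i$ be the first cube that contains $P$. Each earlier cube is compact and does not contain $P$. It is therefore at positive distance from $P$ on words of some fixed length, and is rejected for large $T$. On $\mathcal Q_i$ the embedding has a Lipschitz inverse. This proves the claim.

Because the zeros are constant on the cell, $P_\vartheta(w)$ is either identically zero or a sum of products of $2|w|+1$ smooth positive factors. Uniformly near $\vartheta_0$, we thus have
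$$\nabla^i\log P_\vartheta(w)=O(|w|^i),\qquad i=1,2,3.\tag{6.2}$$

CLAIM 2. *As $j\to\infty$, $\nabla l_{j,t}(\vartheta_0)$ converges geometrically fast in $L^2$ to a stationary ergodic martingale difference sequence $\dot l_t$. The matrix $\mathcal I=\mathbb E[\dot l_0\dot l_0^\top]$ is positive definite.*

Since $d$ is constant on the cell, $\chi$ is bounded near $\vartheta_0$. Put $\delta_j=l_{j+1,0}-l_{j,0}$. Proposition 2 gives $\mathbb E_\vartheta\delta_j(\vartheta)=O(\varrho^{4j})$ for some $\varrho<1$, uniformly near $\vartheta_0$. Now $\delta_j(\vartheta)$ is a log-likelihood ratio, and Pinsker's inequality gives $\mathbb E|\log(dQ/dQ')|\le\operatorname{KL}(Q\|Q')+\sqrt{2\operatorname{KL}(Q\|Q')}$ under $Q$. So $\mathbb E_\vartheta|\delta_j(\vartheta)|=O(\varrho^{2j})$.

By (6.2), the same bound holds under $P$ when $|\vartheta-\vartheta_0|\le1/j$. Difference quotients with step $\varrho^j$, together with (6.2), then give $\mathbb E|\nabla\delta_j(\vartheta_0)|=O(j^2\varrho^j)$. Since $|\nabla\delta_j|=O(j)$, the convergence is geometric in $L^2$. The identity $\mathbb E[\nabla l_{j,0}(\vartheta_0)\mid y_{-j}^{-1}]=0$ passes to the limit, and ergodicity follows from irreducibility.

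The score of $y_1^T$ is a sum of orthogonal terms, so its covariance is $T(\mathcal I+o(1))$. For $w\in\mathsf Y^{2n_0}$, the ordinary frequency of $w$ is unbiased for $P_\vartheta(w)$, and its variance is $O(1/T)$ by Lemma 1. The Cramér–Rao inequality gives $(v^\top\nabla P_{\vartheta_0}(w))^2=O(v^\top\mathcal Iv)$ for every $v$. As the parametrization is an embedding, $\mathcal I$ is positive definite. Claim 2 is proved.

Put $\mathcal I_r=-\mathbb E\nabla^2l_{r,0}(\vartheta_0)$. This is also the covariance of $\nabla l_{r,0}(\vartheta_0)$, so it converges to $\mathcal I$ geometrically fast in $r$. By Lemma 1, (6.2) and Claim 1,
$$\sum_t\nabla l_{r,t}(\vartheta_0)=\widetilde O(T^{1/2}),\qquad-\frac1T\sum_t\nabla^2l_{r,t}(\vartheta_1)=\mathcal I+\widetilde O(T^{-1/2}).$$
Taylor's formula and (6.2) now give
$$\widehat\vartheta-\vartheta_0=\frac1T\,\mathcal I^{-1}\sum_t\nabla l_{r,t}(\vartheta_0)+\widetilde O(T^{-1}).$$
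In particular the Newton step stays in the cell, and (a) follows from the Borel–Cantelli lemma. By Claim 2, replacing $\nabla l_{r,t}(\vartheta_0)$ by $\dot l_t$ changes the sum by $o(1)$ in $L^2$. The central limit theorem for stationary ergodic martingale differences gives (b). Off the exceptional event, the second moments converge as well.

For (c) we may treat $\widehat\vartheta$ as independent of the last segment, as in Section 5.2. The smoothing of $\widehat\phi$ and the exceptional event cost $o(1/T)$ in (2.1). By Proposition 2, so does the use of only $r$ past symbols. What remains is the expectation, at $v=\widehat\vartheta-\vartheta_0$, of
$$\mathbb E\big[l_{r,0}(\vartheta_0)-l_{r,0}(\vartheta_0+v)\big]=\tfrac12v^\top\mathcal I_rv+O(r^3|v|^3).$$
This expectation is $(q+o(1))/(2T)$. $\square$

The matching lower bound is a form of Rissanen's theorem [20]. We include the short proof.

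THEOREM 5. *For every sequence of one-step predictors, and Lebesgue almost every $n$-state pair $(A,C)$,*
$$\limsup_{T\to\infty}TR_T\ge\tfrac12\,n(n+\ell-2).$$

PROOF. Let $\vartheta$ collect the $q=n(n+\ell-2)$ free entries of $(A,C)$. By Theorem 6 of [1], the law of $2n+1$ consecutive symbols generically determines $\vartheta$ up to relabelling of the states. This law is a rational function of $\vartheta$. Almost every point therefore has a closed ball around it, consisting of positive matrices, on which the function has a Lipschitz inverse. By Lemma 1, a minimum distance estimator has mean squared error $O(1/T)$ uniformly on such a ball.

Suppose the theorem is false. Then there are $q'<q$, $T_0$, and a subset of such a ball with positive measure, on which $TR_T\le q'/2$ for all $T\ge T_0$. Give $\vartheta$ the uniform prior on this subset. The Bayes risk at time $t$ is $I(\vartheta;y_{t+1}\mid y_1^t)$, so $I(\vartheta;y_1^T)\le(q'/2)\log T+O(1)$. On the other hand, the error of the minimum distance estimator has differential entropy at most $-(q/2)\log T+O(1)$. Thus $I(\vartheta;y_1^T)\ge(q/2)\log T-O(1)$, a contradiction. $\square$

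Since $n(n+\ell-2)\ge n(n+\ell)/3$, the bound $c\,n(n+\ell)/T$ of Theorem 3 for $m=1$ is optimal up to an absolute factor.

**7. An example.** After their Theorem 3, Andersson and Rydén conjectured that the entries of their estimated linear predictor lie in $[0,1]$. This fails for
$$A=\begin{pmatrix}0.9&0.1\\0.1&0.9\end{pmatrix},\qquad C=\begin{pmatrix}1/2&0\\0&1/2\\1/2&1/2\end{pmatrix}.$$

Code the two states as $\zeta_t=1,-1$, and the three symbols as $z_t=2,-2,0$. Then $\zeta_{t+1}-0.8\zeta_t$ and $z_{t+1}-\zeta_t$ are uncorrelated white noises, with variances $0.36$ and $1$. The indicators of the third symbol are uncorrelated with both $\zeta$ and $z$, so they play no part in linear prediction. The Riccati equation $V=0.64V/(V+1)+0.36$ gives $V=0.6$, and the Kalman gain is $0.3$. The best linear estimate of $\zeta_t$ is therefore
$$\widehat\zeta_t=0.3\sum_{j\ge0}2^{-j}z_{t-j}.$$
If the last four symbols are all $1$, then $\widehat\zeta_t\ge1.05$. The best linear prediction of the indicator of $y_{t+1}=2$ is $(1-\widehat\zeta_t)/4$, which is then at most $-1/80$.

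Conditions A–C of [2] hold. The matrix $A$ is positive, $C$ has rank two, the gain is nonzero, and the output noise covariance has rank two. By Theorem 3 of [2], the estimated predictor almost surely has a negative entry on all these histories, for every large $T$.

**8. Discussion.** The three predictors above have different strengths. That of Theorem 2 runs in polynomial time and is uniform over well-conditioned models, but its constant is $\ell^2d^4$ rather than the number of parameters. That of Theorem 3 is uniform and has the optimal order, but we have no polynomial bound on its computing time. Theorem 4 attains the exact constant. Like the results of [2], it concerns a fixed model, and its search over cells is not claimed to be practical. We do not know whether the bound of Theorem 3 can be attained in polynomial time.

The exponent $120$, and the exponent in the running time, are far too large for applications, and we have not tried to reduce them. The subspace step with its rank-one correction is cheap, however. By (4.3), its relative entropy rate from the true process is at most $-\log(1-\gamma)$. Its filter gives every symbol probability at least $\gamma/(2\ell)$, so it loses that much whenever some symbol is impossible, and this is why a second step is needed. A practical version of that step is a natural subject for further work.

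**REFERENCES**

[1] Allman, E. S., Matias, C. and Rhodes, J. A. (2009). Identifiability of parameters in latent structure models with many observed variables. *Ann. Statist.* **37** 3099–3132.

[2] Andersson, S. and Rydén, T. (2009). Subspace estimation and prediction methods for hidden Markov models. *Ann. Statist.* **37** 4131–4152.

[3] Balle, B. and Maillard, O.-A. (2017). Spectral learning from a single trajectory under finite-state policies. *Proc. ICML*.

[4] Benoist, T., Fraas, M., Pautrat, Y. and Pellegrini, C. (2019). Invariant measure for quantum trajectories. *Probab. Theory Related Fields* **174** 307–334.

[5] Bickel, P. J., Ritov, Y. and Rydén, T. (1998). Asymptotic normality of the maximum-likelihood estimator for general hidden Markov models. *Ann. Statist.* **26** 1614–1635.

[6] Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. *Mach. Learn.* **35** 193–205.

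[7] Blumer, A., Ehrenfeucht, A., Haussler, D. and Warmuth, M. K. (1989). Learnability and the Vapnik–Chervonenkis dimension. *J. ACM* **36** 929–965.

[8] Bochnak, J., Coste, M. and Roy, M.-F. (1998). *Real Algebraic Geometry*. Springer, Berlin.

[9] Compton, S., Lugosi, G., Mourtada, J., Qian, J. and Zhivotovskiy, N. (2026). Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142.

[10] Fanizza, M., Galke, N., Lumbreras, J., Rouzé, C. and Winter, A. (2023). Learning finitely correlated states: stability of the spectral reconstruction. arXiv:2312.07516.

[11] Han, Y., Jana, S. and Wu, Y. (2023). Optimal prediction of Markov chains with and without spectral gap. *IEEE Trans. Inform. Theory* **69**.

[12] Han, Y., Jiang, T. and Wu, Y. (2024). Prediction from compression for models with infinite memory, with applications to hidden Markov and renewal processes. arXiv:2404.15454.

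[13] Heller, A. (1965). On stochastic processes derived from Markov chains. *Ann. Math. Statist.* **36** 1286–1291.

[14] Hsu, D., Kakade, S. M. and Zhang, T. (2012). A spectral algorithm for learning hidden Markov models. *J. Comput. System Sci.* **78** 1460–1480.

[15] Huang, Q., Ge, R., Kakade, S. and Dahleh, M. (2014). Minimal realization problems for hidden Markov models. arXiv:1411.3698.

[16] Jaeger, H. (2000). Observable operator models for discrete stochastic time series. *Neural Comput.* **12** 1371–1398.

[17] Kalai, A. and Vempala, S. (2002). Efficient algorithms for universal portfolios. *J. Mach. Learn. Res.* **3** 423–440.

[18] Lovász, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

[19] Mattila, R., Rojas, C. R., Krishnamurthy, V. and Wahlberg, B. (2017). Asymptotically efficient identification of known-sensor hidden Markov models. arXiv:1702.00155.

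[20] Rissanen, J. (1986). Stochastic complexity and modeling. *Ann. Statist.* **14** 1080–1100.

[21] Travers, N. F. (2012). Exponential bounds for convergence of entropy rate approximations in hidden Markov models satisfying a path-mergeability condition. arXiv:1211.6181.

[22] Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. *Ann. Statist.* **27** 1564–1599.

[23] Zhao, H. and Poupart, P. (2014). A sober look at spectral learning. arXiv:1406.4631.
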